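\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref,mathrsfs}

\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Cone}{\mathscr{C}}
\newcommand{\Reg}{\mathscr{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The unit sphere of $L_1/H^1$ is a Hilbert sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the unit spheres of $L_1/H^1$, and of the trace class
modulo the upper triangular matrices, are uniformly homeomorphic to
the unit sphere of $\ell_2$, and that no sequence of expanders embeds
coarsely into these spaces. We also construct H\"older liftings from
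the unit ball of $L_1/H^1$ to $L_1$, of every exponent smaller
than $1$.
\end{abstract}

\section{Introduction}

For a Banach space $X$ we write $B_X$ for its unit ball and $S_X$ for
its unit sphere. Two metric spaces are {\em uniformly homeomorphic} if
there is a bijection between them which is uniformly continuous in
both directions. A basic problem of nonlinear Banach space theory
(see Chapter 9 of~\cite{BL00}) is to decide for which $X$ the sphere
$S_X$ is uniformly homeomorphic to the sphere of a Hilbert space.
Mazur showed that this is so for $L_p$, $1\le p<\infty$. Odell and
Schlumprecht~\cite{OS94}, in their solution of the distortion problem,
proved it for spaces of finite cotype with an unconditional basis.
It is also known for separable Banach lattices of finite
cotype~\cite{Cha95}, for certain uniformly convex complex
interpolation spaces~\cite{Dah95,BL00}, for noncommutative $L_p$
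spaces~\cite{Ray02,Ric15}, and for unitarily invariant ideals of
finite cotype~\cite{CD23}.

Such homeomorphisms have consequences for the geometry of graphs and
groups. If $B_X$ embeds uniformly into a Hilbert space then no
sequence of expanders embeds coarsely into $X$
(see~\cite{Oza04,Nao14}). If $X$ is moreover separable and infinite
dimensional then it has Property (H)~\cite{CWZ26}, which was
introduced by Kasparov and Yu~\cite{KY12} in their work on the Novikov
conjecture. Finite cotype is necessary for excluding expanders, and
it was asked in~\cite{Pis10,MN14} whether it is sufficient. It is not:
Cheng and Liu~\cite{CL26} recently found a space of finite cotype which
contains every separable metric space coarsely. There are even
superreflexive spaces whose sphere does not embed uniformly into
Hilbert space~\cite{SR26}. So these questions must be decided by the
finer structure of the space at hand.

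One classical space of finite cotype escapes all of the positive
results above, namely the predual $L_1/H^1$ of $H^\infty$. That it has
cotype $2$ is a celebrated theorem of Bourgain~\cite{Bou84a}. But it
contains $\ell_1$, and it is isomorphic to no subspace of a lattice of
finite cotype or of a noncommutative $L_1$ space, since unlike these it
fails the analytic Radon-Nikod\'ym property (see~\cite{BD82,HP89}).
Its noncommutative counterpart is $S_1/T_1$, where $S_1$ is the trace
class on $\ell_2$ and $T_1\subseteq S_1$ consists of the upper
triangular matrices. For noncommutative Hardy quotients even cotype
$2$ was established only very recently, by Gao, Huang, Xu and
Zhu~\cite{GHXZ26}. As far as we are aware, it was not known whether
$L_1/H^1$ or $S_1/T_1$ contains expanders, let alone what the uniform
type of their spheres is. We answer both questions.

\begin{theorem}\label{thm:main}
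The unit spheres of $L_1/H^1$ and of $S_1/T_1$ are uniformly
homeomorphic to the unit sphere of $\ell_2$.
\end{theorem}

The main step is to choose, in a uniformly continuous way, a
representative of each coset whose norm is minimal up to a constant
factor. No linear choice can do this, because the Riesz projection and
the triangular truncation are unbounded on $L_1$ and $S_1$. Our
argument applies to all of Arveson's finite subdiagonal
algebras~\cite{Arv67}. These are recalled in Section~\ref{sec:prelim};
they include $H^\infty$ and the upper triangular $n\times n$ matrices.
By a {\em Hardy quotient} we mean a space $X=L/H$, where $(L,H)$ is
either the pair $(L_1(\M),H^1(\A))$ associated with a finite
subdiagonal algebra $\A\subseteq \M$, or the pair $(S_1,T_1)$. The
quotient map is denoted $Q:L\to X$, and a {\em section} is a map $s$
into $L$ with $Qs(x)=x$.

\begin{theorem}[Uniform lifting]\label{thm:section}
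There are a constant $C$ and a function $\omega$ with
$\lim_{\delta\to0}\omega(\delta)=0$ such that every Hardy quotient has
a positively homogeneous section $s:X\to L$ satisfying
$$
\|s(x)\|_1\le C\|x\|\quad\mathrm{and}\quad
\|s(x)-s(y)\|_1\le \omega(\|x-y\|)\qquad (x,y\in B_X).
$$
\end{theorem}

Composing $s$ with the Mazur map, we see that the unit ball of every
Hardy quotient embeds uniformly into Hilbert space. Uniformly
continuous sections of quotient maps were studied systematically by
Kalton~\cite{Kal04}. Our proof uses weights which dominate their own
conjugate function, a device going back to Bourgain~\cite{Bou84b} (see
also~\cite{Kis99}). The new point is that the set of such weights
which control a given coset, although not convex, is convex up to a
constant factor. Since the weights live in a Hilbert space, one of
them can then be selected stably.

For expanders we obtain the following inequality. Its dependence on
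the spectral gap is the same as for $L_1$ and for lattices of finite
cotype~\cite{Pol26}.

\begin{theorem}[Nonlinear spectral gaps]\label{thm:gap}
Let $X$ be a Hardy quotient, and let $(a_{ij})$ be an $n\times n$
symmetric stochastic matrix whose second largest eigenvalue is
$\lambda_2<1$. Then all $x_1,\ldots,x_n\in X$ satisfy
\begin{equation}\label{eq:gap}
\frac1{n^2}\sum_{i,j=1}^n\|x_i-x_j\|\le \frac{C}{1-\lambda_2}\cdot
\frac1n\sum_{i,j=1}^na_{ij}\|x_i-x_j\|,
\end{equation}
where $C$ is a universal constant. In particular, bounded degree
expanders do not embed coarsely into $X$, and those with $n$ vertices
require distortion $\Omega(\log n)$.
\end{theorem}

Inequality~\eqref{eq:gap} passes to the dual of $H^\infty$ by local
reflexivity. It also passes to the dual of the disc algebra, which is
the $\ell_1$ sum of $L_1/H^1$ and an $L_1(\mu)$ space~\cite{Pel77}.

\bigskip

The modulus $\omega$ that we obtain in Theorem~\ref{thm:section} is
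only logarithmic. On the circle a different selection of weights gives
a nearly optimal modulus.

\begin{theorem}\label{thm:holder}
For every $\theta\in(0,1)$ there is a positively homogeneous section
$s:L_1/H^1\to L_1$ with $\|s(x)-s(y)\|_1\le C_\theta\|x-y\|^\theta$ on
the unit ball. On the other hand, the modulus of continuity of any
section on the unit ball is $\Omega(\delta\log(1/\delta))$ as
$\delta\to0$.
\end{theorem}

In the language of approximation theory, $f\mapsto f-s(Qf)$ is a
retraction of $L_1$ onto $H^1$ which is H\"older continuous on bounded
sets, and which moves each $f$ by at most a constant multiple of
$\dist(f,H^1)$.

\section{Preliminaries and notation}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$; in
Section~\ref{sec:holder} the constant may depend on the exponent $q$
fixed there. Background on noncommutative $L_p$ and $H^p$ spaces can
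be found in~\cite{PX03}, and on the classical Hardy spaces
in~\cite{Gar81}. A reader interested only in $L_1/H^1$ may take all
the operators below to be functions on the circle $\T$.

Let $\M$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. The spaces $L_p=L_p(\M)$ lie in the $*$-algebra of
$\tau$-measurable operators, where all products will be taken. We will
repeatedly use the fact that $\tau(ab)$ is nondecreasing in each of
the positive operators $a,b\in L_2$. In particular, $0\le a\le b$
implies $\|a\|_2\le\|b\|_2$.

A weak$^*$ closed unital subalgebra $\A\subseteq\M$ is a {\em finite
subdiagonal algebra} if $\A+\A^*$ is weak$^*$ dense in $\M$ and the
trace preserving conditional expectation $\Phi$ onto
$\mathscr D=\A\cap\A^*$ is multiplicative on $\A$. (Here $\A^*$ is the
set of adjoints.) Put $\A_0=\A\cap\ker\Phi$, and let $H^p=H^p(\A)$ and
$H^p_0$ be the closures of $\A$ and $\A_0$ in $L_p$. Then
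$\tau(ah)=0$ for $a\in\A_0$ and $h\in H^1$, and $L_2$ is the
orthogonal sum of $H_0^2$, $L_2(\mathscr D)$ and $(H^2_0)^*$. A
self-adjoint $u\in L_2$ thus decomposes as $u=a+d+a^*$, and its
{\em conjugate} is the self-adjoint operator $\tilde u=-i(a-a^*)$.
Conjugation is real linear, $\tilde 1=0$, and
$$
\|\tilde u\|_2\le\|u\|_2,\qquad u+i\tilde u\in H^2.
$$
The dual of $X=L_1/H^1$ is identified with the space of those $g\in\M$
for which $\tau(gh)=0$ for all $h\in H^1$, by means of the pairing
$\langle Qf,g\rangle=\tau(gf)$.

The Mazur map $M:L_1\to L_2$ sends $f$, with polar decomposition
$f=v|f|$, to $v|f|^{1/2}$. It is a bijection. By a theorem of
Ricard~\cite{Ric15}, valid in every von Neumann algebra, $M$ is
$\frac12$-H\"older and $M^{-1}$ is Lipschitz on the unit balls, with
universal constants. By homogeneity this says that
\begin{equation}\label{eq:mazur}
\|Mf-Mf'\|_2^2\lesssim\|f-f'\|_1\lesssim
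\|Mf-Mf'\|_2\left(\|f\|_1+\|f'\|_1\right)^{1/2}.
\end{equation}

Finally, a positively homogeneous map $\ph$ between Banach spaces is
uniformly continuous on the unit ball if and only if for every
$\eta>0$ there is $K_\eta$ such that for all $x,y$,
\begin{equation}\label{eq:homog}
\|\ph(x)-\ph(y)\|\le K_\eta\|x-y\|+\eta\left(\|x\|+\|y\|\right).
\end{equation}
To see that~\eqref{eq:homog} is necessary, normalize so that
$\max\{\|x\|,\|y\|\}=1$. If $\|x-y\|$ is small use uniform continuity,
and otherwise use the boundedness of $\ph$ on the ball. The constant
$K_\eta$ depends only on $\eta$ and on the modulus of continuity of
$\ph$.

\section{Proof of Theorem~\ref{thm:main}}

We start with Theorem~\ref{thm:section}. Fix a finite subdiagonal
algebra $\A\subseteq\M$ and write $X=L_1/H^1$. Our weights will be
taken from the closed convex cone
$$
\Cone=\left\{u\in L_2:\ u\ge0,\ -2u\le\tilde u\le 2u\right\}.
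$$
The first lemma shows that there are many of them. Its proof is the
Rubio de Francia iteration~\cite{RdF84}.

\begin{lemma}[Majorization]\label{lem:major}
For every positive $a\in L_2$ there is $u\in\Cone$ with $u\ge a$ and
$\|u\|_2\le2\|a\|_2$.
\end{lemma}

\begin{proof}
Let $a_0=a$, $a_{k+1}=|\tilde a_k|$ and $u=\sum_{k\ge0}2^{-k}a_k$.
Then $\|a_k\|_2\le\|a\|_2$ for all $k$, and
$\pm\tilde u\le\sum_{k\ge0}2^{-k}a_{k+1}\le2u$.
\end{proof}

For $u\in\Cone$ denote $F_u=u+i\tilde u$. Suppose that $u\ge\e$ for
some $\e>0$. Then $u^{-1/2}\tilde uu^{-1/2}$ is self-adjoint and has
norm at most $2$, so that
\begin{equation}\label{eq:factor}
F_u=u^{1/2}B_uu^{1/2},\quad\mathrm{where}\quad
\mathrm{Re}\,B_u=1,\quad\|B_u\|_\infty\le\sqrt5,\quad
\|B_u^{-1}\|_\infty\le1.
\end{equation}
In particular $F_u$ has an inverse in $\M$, of norm at most $1/\e$.
We need to know that this inverse is analytic. This is clear for
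functions and for matrices, and is essentially known in general
(compare~\cite{Ran98}). Here is a short proof.

\begin{lemma}\label{lem:inverse}
If $u\in\Cone$ and $u\ge\e>0$ then $F_u^{-1}H^1\subseteq H^1$.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $u^{1/2}\A$ in $L_2$. The compression to $Y$
of left multiplication by $B_u$ is invertible, since its real part is
the identity. Hence there is $\xi\in Y$ such that $B_u\xi-u^{-1/2}$ is
orthogonal to $Y$. Put $h=u^{1/2}B_u\xi-1$. Left multiplication by
$u^{1/2}B_u$ is bounded from $L_2$ to $L_1$ and maps $u^{1/2}\A$ onto
$F_u\A\subseteq H^1$. Therefore $h\in H^1$, and $\tau(ah)=0$ for
$a\in\A_0$. The choice of $\xi$ says that also $\tau(a^*h)=0$ for
$a\in\A$. Since $\A_0+\A^*=\A+\A^*$ is weak$^*$ dense, $h=0$. Thus
$$
F_u^{-1}=u^{-1/2}B_u^{-1}u^{-1/2}=u^{-1/2}\xi\in H^2.
$$
It follows that $F_u^{-1}\A\subseteq H^1$, and since $F_u^{-1}$ is
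bounded we may pass to the closure of $\A$ in $L_1$.
\end{proof}

We associate with $x\in X$ the set of weights
$$
D(x)=\left\{u\in\Cone:\ |\langle x,g\rangle|^2\le\|gug^*\|_2\
\mathrm{for\ all}\ g\in X^*\right\}.
$$
Note that $\|gug^*\|_2=\|gu^{1/2}\|_4^2$, and that
$D(x)+\Cone\subseteq D(x)$.

\begin{lemma}\label{lem:weights}
For every $x\in X$ there is $u\in D(x)$ with $\|u\|_2\le3\|x\|^2$.
Moreover, if $u\in D(x)$, $v\in D(y)$ and $\eta>0$, then
$(1+\eta)^2(u+\eta^{-2}v)\in D(x+y)$.
\end{lemma}

\begin{proof}
Choose $f$ with $Qf=x$ and $\|f\|_1^2\le\frac32\|x\|^2$, and put
$a=\|f\|_1^{3/2}|f^*|^{1/2}$. By the polar decomposition and
H\"older's inequality,
$$
|\tau(gf)|^2\le\left\|g|f^*|^{1/4}\right\|_4^2\cdot
\left\||f^*|^{3/4}\right\|_{4/3}^2=\|gag^*\|_2.
$$
Since $\|a\|_2=\|f\|_1^2$, the first assertion follows from
Lemma~\ref{lem:major}. For the second, let $w=u+\eta^{-2}v$. Then
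$|\langle x,g\rangle|\le\|gwg^*\|_2^{1/2}$ and
$|\langle y,g\rangle|\le\eta\|gwg^*\|_2^{1/2}$, and we add these two
inequalities.
\end{proof}

The set $D(x)$ is defined by lower bounds on convex functions of $u$,
so a priori an average of many of its elements could be close to $0$.
The next lemma, which is the heart of the proof, rules this out.

\begin{lemma}[Two weights of the same coset overlap]\label{lem:overlap}
If $u,v\in D(x)$ and $g\in X^*$ then
$$
|\langle x,g\rangle|^4\le900\,\tau\left(gug^*\cdot gvg^*\right).
$$
\end{lemma}

\begin{proof}
Replacing $u,v$ by $u+\e,v+\e$, and letting $\e\to0$ at the end, we
may assume that $u,v\ge\e>0$. The functional
$gu^{1/2}\mapsto\langle x,g\rangle$ has norm at most $1$ on a subspace
of $L_4$. By the Hahn-Banach theorem there is $\xi\in L_{4/3}$ with
$\|\xi\|_{4/3}\le1$ such that $f=u^{1/2}\xi$ satisfies $Qf=x$. In the
same way, $Qf'=x$ for some $f'=v^{1/2}\xi'$ with
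$\|\xi'\|_{4/3}\le1$. Let $S=F_u+F_v=F_{u+v}$, and consider
$$
f''=F_vS^{-1}f+F_uS^{-1}f'=c\xi+c'\xi',\quad\mathrm{where}\quad
c=F_vS^{-1}u^{1/2},\quad c'=F_uS^{-1}v^{1/2}.
$$

We first show that $c$ is controlled by both weights. The operators
$u^{1/2}(u+v)^{-1/2}$ and $v^{1/2}(u+v)^{-1/2}$ are contractions.
By~\eqref{eq:factor}, applied to $u+v$, so are
$v^{1/2}S^{-1}u^{1/2}$ and $u^{1/2}S^{-1}u^{1/2}$. Since
$F_vS^{-1}=1-F_uS^{-1}$, we have the two expressions
$$
c=v^{1/2}B_v\left(v^{1/2}S^{-1}u^{1/2}\right)
=u^{1/2}\left(1-B_uu^{1/2}S^{-1}u^{1/2}\right).
$$
Hence $cc^*\le5v$ and $cc^*\le(1+\sqrt5)^2u\le11u$. Thus $c\in L_4$,
and
\begin{equation}\label{eq:both}
\|gc\|_4^4=\tau\left(gcc^*g^*\cdot gcc^*g^*\right)\le
55\,\tau\left(gug^*\cdot gvg^*\right).
\end{equation}
By symmetry the same holds for $c'$. In particular $f''\in L_1$.

Next we check that $Qf''=x$. We have $h=f-f'\in H^1$, and
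$k=f-f''=F_uS^{-1}h$ belongs to $L_1$. For $t>0$ let
$R_t=(1+tF_u)^{-1}=F_{1+tu}^{-1}$. By Lemma~\ref{lem:inverse},
$$
R_tk=t^{-1}(1-R_t)S^{-1}h\in H^1.
$$
Moreover $\|R_t\|_\infty\le1$ and $\|1-R_t\|_2\le t\|F_u\|_2$. Since
$\M$ is dense in $L_1$, this implies that $R_tk\to k$ in $L_1$ as
$t\to0$. So $k\in H^1$, as required.

It follows that
$|\langle x,g\rangle|=|\tau(gf'')|\le\|gc\|_4+\|gc'\|_4$, and we
conclude by~\eqref{eq:both}, since $2^4\cdot55\le900$.
\end{proof}

Let $K(x)$ be the closed convex hull of $D(x)$ in $L_2$, and let
$U(x)$ be the point of $K(x)$ of smallest norm.

\begin{lemma}[A stable choice of weight]\label{lem:U}
For $x,y\in S_X$ and $g\in X^*$ we have $\|U(x)\|_2\le3$,
$$
|\langle x,g\rangle|^2\le30\,\|gU(x)g^*\|_2,\quad\mathrm{and}\quad
\|U(x)-U(y)\|_2\lesssim\|x-y\|^{1/3}.
$$
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:weights}. If
$u=\sum_j\alpha_ju_j$ is a convex combination of elements of $D(x)$
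then, by Lemma~\ref{lem:overlap},
$$
\|gug^*\|_2^2=\sum_{j,k}\alpha_j\alpha_k\,
\tau\left(gu_jg^*\cdot gu_kg^*\right)\ge\frac{|\langle
x,g\rangle|^4}{900}.
$$
This inequality extends to $K(x)$ by continuity, which proves the
second bound.

Let $\delta=\|x-y\|\in(0,2]$ and $\eta=\delta^{2/3}$. Choose
$v\in D(y-x)$ with $\|v\|_2\le3\delta^2$. By Lemma~\ref{lem:weights}
the affine map $u\mapsto(1+\eta)^2(u+\eta^{-2}v)$ sends $D(x)$ into
$D(y)$, and therefore $K(x)$ into $K(y)$. So there is $p\in K(y)$ with
$\|p-U(x)\|_2\lesssim\delta^{2/3}$. Exchanging the roles of $x$ and
$y$, we also get $\|U(x)\|_2\le\|U(y)\|_2+O(\delta^{2/3})$. As $U(y)$
is the point of smallest norm in a convex set containing $p$,
$$
\|p-U(y)\|_2^2\le\|p\|_2^2-\|U(y)\|_2^2\lesssim\delta^{2/3},
$$
and the third bound follows.
\end{proof}

A stable weight allows us to lift a fixed portion of each coset.

\begin{lemma}[Approximate lifting]\label{lem:half}
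There is a positively homogeneous map $\sigma:X\to L_1$ such that for
all $x,y\in B_X$,
$$
\|x-Q\sigma(x)\|\le\tfrac12\|x\|,\qquad
\|\sigma(x)\|_1\lesssim\|x\|,\qquad
\|\sigma(x)-\sigma(y)\|_1\lesssim\|x-y\|^{1/6}.
$$
\end{lemma}

\begin{proof}
It suffices to construct $\sigma$ on $S_X$, since these estimates are
preserved, up to constants in the last one, by homogeneous extension.
Let $x\in S_X$. For $g\in B_{X^*}$, Lemma~\ref{lem:U} gives
$30\|gU(x)\|_2\ge|\langle x,g\rangle|^2$. By duality, the distance from
$x$ to the convex set $\{Q(U(x)z):\ \|z\|_2\le30\}$ equals
$$
\sup_{g\in B_{X^*}}\big(\mathrm{Re}\,\langle
x,g\rangle-30\|gU(x)\|_2\big)\le\max_{t\ge0}\,(t-t^2)=\frac14.
$$
Hence the infimum over $z\in L_2$ of
$$
\Psi_x(z)=\|x-Q(U(x)z)\|+\frac{\|z\|_2^2}{3600}
$$
is at most $\frac12$. The function $\Psi_x$ is continuous and strongly
convex. So it has a unique minimizer $z_x$, which satisfies
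$\|z_x\|_2\le60$ and
$\Psi_x(z)\ge\Psi_x(z_x)+\|z-z_x\|_2^2/3600$ for all $z$. For
$x,y\in S_X$ and $\|z\|_2\le60$ we have
$|\Psi_x(z)-\Psi_y(z)|\lesssim\|x-y\|^{1/3}$, by Lemma~\ref{lem:U}.
Therefore
$$
\frac{\|z_x-z_y\|_2^2}{1800}\le
\Psi_x(z_y)-\Psi_x(z_x)+\Psi_y(z_x)-\Psi_y(z_y)\lesssim\|x-y\|^{1/3}.
$$
By the Cauchy-Schwarz inequality, $\sigma(x)=U(x)z_x$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
In the finite subdiagonal case put $r(x)=x-Q\sigma(x)$, let $r^k$ be
the $k$-th iterate of $r$, and define
$$
s(x)=\sum_{k=0}^\infty\sigma\left(r^k(x)\right).
$$
Since $\|r^k(x)\|\le2^{-k}\|x\|$, the series converges and
$\|s(x)\|_1\lesssim\|x\|$. Its image under $Q$ telescopes to $x$. The
map $r$ sends $B_X$ to itself, and is $\frac16$-H\"older there with a
universal constant $C_1\ge1$. By induction, $r^k$ is $6^{-k}$-H\"older
with constant $C_1^{6/5}$. So for $x,y\in B_X$ and $\delta=\|x-y\|$,
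$$
\|s(x)-s(y)\|_1\lesssim\sum_{k=0}^\infty
\min\left\{\delta^{6^{-k-1}},2^{-k}\right\},
$$
and the right hand side tends to $0$ with $\delta$.

It remains to treat $S_1/T_1$. Let $s_n$ be the section just
constructed for the upper triangular $n\times n$ matrices. By
homogeneity, its estimates are unaffected if the normalized trace is
replaced by the usual one. Compression to the first $n$ coordinates
induces a linear contraction $x\mapsto x^{(n)}$ from $S_1/T_1$ to the
corresponding quotient of the $n\times n$ matrices. Let $s(x)$ be the
weak$^*$ limit in $S_1$ of $s_n(x^{(n)})$ along a fixed free
ultrafilter. Below the diagonal $s(x)$ has the same entries as $x$, so
$s$ is a section. It is positively homogeneous, and it inherits both
estimates because the norm is weak$^*$ lower semicontinuous.
\end{proof}

To pass from a section to a homeomorphism we use Pe{\l}czy\'nski's
decomposition method.

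\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Y\sim Z$ if there is a positively homogeneous bijection
$\ph:Y\to Z$ such that $\ph$ and $\ph^{-1}$ are uniformly continuous
on the unit balls. In this case $\|\ph(y)\|$ is comparable to $\|y\|$,
and $y\mapsto\ph(y)/\|\ph(y)\|$ is a uniform homeomorphism of $S_Y$
onto $S_Z$. The relation $\sim$ is an equivalence relation which
contains linear isomorphism $\cong$ and respects finite direct sums.
Summing~\eqref{eq:homog} over the coordinates shows that $Y\sim Z$
implies $\ell_1(Y)\sim\ell_1(Z)$.

Let $X=L/H$ be $L_1/H^1$ or $S_1/T_1$. Extending the Mazur maps
homogeneously from the spheres, we get from~\eqref{eq:mazur} that
$L\sim\ell_2\sim\ell_1$. By Theorem~\ref{thm:section}, the map
$f\mapsto(Qf,f-s(Qf))$, whose inverse is $(x,h)\mapsto s(x)+h$, shows
that $L\sim X\oplus H$. Hence
$\ell_1\cong\ell_1(\ell_1)\sim\ell_1(X\oplus H)$.

The space $X$ contains a complemented copy of $\ell_1$, so that
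$X\cong X\oplus\ell_1$. In $S_1/T_1$ such a copy is spanned by the
matrix units $e_{k+1,k}$. For $L_1/H^1$ it exists by the
Bessaga-Pe{\l}czy\'nski theorem~\cite{BP58}, because the dual space is
isomorphic to $H^\infty$, which contains $\ell_\infty$ (see Chapter VII
of~\cite{Gar81}). Thus
$$
X\cong X\oplus\ell_1\sim X\oplus\ell_1(X\oplus H)\cong\ell_1(X\oplus
H)\sim\ell_1\sim\ell_2,
$$
which proves the theorem.
\end{proof}

\begin{remark}{\em
The restriction to bounded sets is necessary: the whole space
$X=L_1/H^1$ embeds neither uniformly nor coarsely into Hilbert space.
This follows from the argument that Naor and Schechtman~\cite{NS07}
gave for the transportation cost space of the plane. Such an embedding
would make $X$ isomorphic to a subspace of $L_0$~\cite{AMM85,Ran06}.
As $X\cong\ell_1(X)$~\cite{Woj79}, a theorem of Kalton~\cite{Kal85}
would then make it isomorphic to a subspace of $L_1$, which it is
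not~\cite{Pel77}.}
\end{remark}

\subsection{Expanders and nonlinear spectral gaps}

The transfer of Poincar\'e inequalities through uniformly continuous
maps of balls is due to Ozawa~\cite{Oza04}; see also~\cite{Nao14}. We
give the short argument in the form that yields~\eqref{eq:gap}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $\sum_ix_i=0$. Put $m=\frac1n\sum_i\|x_i\|$, so
that the left hand side of~\eqref{eq:gap} lies between $m$ and $2m$.
Let $A=(a_{ij})$, $t=\lceil2/(1-\lambda_2)\rceil$ and
$(b_{ij})=\left(\frac{I+A}2\right)^t$. The second largest eigenvalue of
$(b_{ij})$ is at most $1/e$. By the triangle inequality along a
stationary random walk,
\begin{equation}\label{eq:power}
\sum_{i,j}b_{ij}\|x_i-x_j\|\le t\sum_{i,j}a_{ij}\|x_i-x_j\|.
\end{equation}
Let $f_i=s(x_i)$, where $s$ is given by Theorem~\ref{thm:section}.
By~\eqref{eq:mazur} and the Cauchy-Schwarz inequality,
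$$
m\le\frac1{n^2}\sum_{i,j}\|f_i-f_j\|_1\lesssim\sqrt m\cdot
\Biggl(\frac1{n^2}\sum_{i,j}\|Mf_i-Mf_j\|_2^2\Biggr)^{1/2}.
$$
We now use the spectral gap of $(b_{ij})$ in Hilbert space, followed
by~\eqref{eq:mazur} and~\eqref{eq:homog}:
$$
m\lesssim\frac1n\sum_{i,j}b_{ij}\|Mf_i-Mf_j\|_2^2\lesssim
\frac1n\sum_{i,j}b_{ij}\|f_i-f_j\|_1\le
\frac{K_\eta}n\sum_{i,j}b_{ij}\|x_i-x_j\|+2\eta m.
$$
If $\eta$ is a small enough universal constant then the last term can
be absorbed into the left hand side, and~\eqref{eq:gap} follows
from~\eqref{eq:power}. The assertions on expanders follow because in a
graph of bounded degree with $n$ vertices most pairs of vertices are at
distance $\Omega(\log n)$.
\end{proof}

\section{H\"older bounds via least majorants}\label{sec:holder}

This section contains the proof of Theorem~\ref{thm:holder}. Here
$X=L_1(\T)/H^1$, integrals are taken with respect to normalized arc
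length, and $P_-$ is the Riesz projection onto the negative
frequencies. Fix $q\in(1,2]$ with $1/q\ge\theta$. Let $\mathcal N$ be
the Hardy-Littlewood maximal operator, let $\Lambda$ be twice the sum
of the norms on $L_q$ of $\mathcal N$ and of conjugation, and put
$$
\Reg=\{u\in L_q:\ u\ge0,\ \mathcal Nu\le\Lambda u\}.
$$
This class is closed under sums, and its nonzero members are bounded
away from $0$. For $0\le a\in L_q$ define $a_0=a$,
$a_{k+1}=\mathcal Na_k+|\tilde a_k|$ and
$R(a)=\sum_{k\ge0}\Lambda^{-k}a_k$. As in Lemma~\ref{lem:major},
\begin{equation}\label{eq:R}
a\le R(a)\in\Reg,\qquad\big|\widetilde{R(a)}\big|\le\Lambda R(a),\qquad
\|R(a)-R(b)\|_q\le2\|a-b\|_q.
\end{equation}
The last inequality holds because $a_k\mapsto a_{k+1}$ is
$\frac\Lambda2$-Lipschitz on $L_q$.

For $x\in X$ let $u_x$ be the essential infimum of all $u\in\Reg$ for
which $x$ has a representative $f$ with $|f|\le u^q$. Taking
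$u=R(|f|^{1/q})$ shows that $\|u_x\|_q\le2\|x\|^{1/q}$. Also
$u_{-x}=u_x$ and $u_{x+y}\le u_x+u_y$. Consequently,
\begin{equation}\label{eq:ux}
\|u_x-u_y\|_q\le\|u_{x-y}\|_q\le2\|x-y\|^{1/q}.
\end{equation}
It is not obvious that $u_x$ is ever nonzero. The next proposition
shows that it is itself a majorant, up to a constant. The statement is
close to Uchiyama's corona theorem with $\ell_\infty$-valued data
(see~\cite{KR13}); we prove it directly.

\begin{prop}[The least majorant of a coset]\label{prop:least}
Every $x\in X$ has a representative $f$ with $|f|\lesssim u_x^q$.
\end{prop}

\begin{proof}
We use two facts about the Hankel operator $\Gamma_bg=P_-(bg)$ on
$H^2$, where $b\in L_\infty$. By Nehari's theorem,
$\|\Gamma_b\|=\min_{h\in H^\infty}\|b-h\|_\infty$. By a theorem of
Bonsall~\cite{Bon84}, there is a universal constant $C_0$ such that
\begin{equation}\label{eq:rkt}
\|\Gamma_b\|\le C_0\sup_{|z|<1}\|\Gamma_bk_z\|_2,\quad\mathrm{where}\quad
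k_z(\zeta)=\frac{\sqrt{1-|z|^2}}{1-\bar z\zeta}.
\end{equation}
Note that $p_z=|k_z|^2$ is the Poisson kernel.

Assume that $x\ne0$. Choose $u_1,u_2,\ldots\in\Reg$ with
$\inf_ju_j=u_x$, and representatives $f_j$ of $x$ with
$|f_j|\le u_j^q$. Fix $n$ and put $u=\min_{j\le n}u_j+u_1/n$. It is
enough to find a representative $f$ with $|f|\lesssim u^q$, the
constant being independent of $n$. Indeed, these bounds decrease to
$u_x^q$ as $n\to\infty$, so we can then take a weak cluster point in
$L_1$.

Let $O\in H^1$ be an outer function with $|O|=u^q$. Then
$1/O\in H^\infty$, and $b=f_1/O$ is bounded. We will show that
$\|\Gamma_b\|\lesssim1$. This suffices, since Nehari's theorem then
gives $h\in H^\infty$ with $|f_1-Oh|\lesssim u^q$.

Fix $z$ with $\rho=|z|<1$, and choose $j\le n$ which minimizes
$\mu=\int u_jp_z$. For $l\le n$ and almost every $\zeta\in\T$,
Harnack's inequality gives
$$
\Lambda u_l(\zeta)\ge\mathcal Nu_l(\zeta)\ge\int u_lp_{\rho\zeta}\ge
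\frac{(1-\rho^2)^2}{4|1-\rho\bar z\zeta|^2}\int u_lp_z\ge
\frac{(1-\rho)^2}{16|1-\bar z\zeta|^2}\cdot\mu.
$$
The same lower bound therefore holds for $\Lambda u(\zeta)$. By the
Cauchy-Schwarz and Jensen inequalities,
\begin{equation}\label{eq:ratio}
\int\left(\frac{u_j}u\right)^{1/8}p_z\lesssim
\left(\int\left(\frac{u_j}\mu\right)^{1/4}p_z\right)^{1/2}
\left(\int\frac{(1-\rho)^{1/2}}{|1-\bar z\zeta|^{3/2}}\right)^{1/2}
\lesssim1.
\end{equation}
For $T\ge1$ let $\ph$ be the outer function with
$|\ph|=\min\{1,Tu/u_j\}^q$ and $\ph(z)>0$. Since
$\log^+t\le8t^{1/8}$, it follows from~\eqref{eq:ratio} that
$-\log\ph(z)\lesssim T^{-1/8}$. Hence
$$
\|(1-\ph)k_z\|_2^2\le2(1-\ph(z))\le\frac1{4C_0^2},
$$
provided that $T$ is a large enough constant depending only on $q$.
On the other hand,
$$
\ph b=\frac{\ph f_j}O+\frac{\ph(f_1-f_j)}O.
$$
The first term is bounded by $T^q$. The second belongs to $H^1$ and is
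bounded, so it is in $H^\infty$. Thus
$\|\Gamma_b(\ph k_z)\|_2\le T^q$, and
$$
\|\Gamma_bk_z\|_2\le T^q+\frac{\|\Gamma_b\|}{2C_0}.
$$
This holds for every $z$, and $\|\Gamma_b\|$ is finite,
so~\eqref{eq:rkt} gives $\|\Gamma_b\|\le2C_0T^q$.
\end{proof}

We also need a weighted estimate. If $0\ne w\in\Reg$ then
$w^{q(2-q)}$ is an $A_1$ weight with constant at most $\Lambda$,
because $0\le q(2-q)\le1$. By the Hunt-Muckenhoupt-Wheeden
theorem~\cite{HMW73}, $P_-$ is bounded on $L_q(w^{q(2-q)})$ with a norm
depending only on $q$. H\"older's inequality then gives
\begin{equation}\label{eq:weighted}
\|wP_-e\|_1\le\|w\|_q^{q-1}\left\|w^{2-q}P_-e\right\|_q\lesssim
\|w\|_q^{q-1}\left\|w^{2-q}e\right\|_q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
For $x\ne0$ let $w_x=R(u_x)$ and $G_x=w_x+i\tilde w_x\in H^q$. Then
$w_x\le|G_x|\lesssim w_x$ and $1/G_x\in H^\infty$. Take a
representative $f_x$ as in Proposition~\ref{prop:least}, and define
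$$
s(x)=G_x\cdot P_-\left(\frac{f_x}{G_x}\right),\qquad s(0)=0.
$$
Since $|f_x/G_x|\lesssim u_x^{q-1}\in L_{q'}$, where $q'=q/(q-1)$, we
have $\|s(x)\|_1\lesssim\|x\|$ and
$f_x-s(x)\in G_xH^{q'}\subseteq H^1$. The value $s(x)$ does not depend
on the choice of $f_x$, and $s$ is a positively homogeneous section.

Let $x,y\in B_X$ be distinct and nonzero. Put
$$
v=R\left(u_{x-y}+|G_x-G_y|\right),\qquad w=w_x+v\in\Reg,\qquad
G=w+i\tilde w.
$$
By~\eqref{eq:R} and~\eqref{eq:ux}, $\|v\|_q\lesssim\|x-y\|^{1/q}$.
Moreover $1/G\in H^\infty$, and pointwise
$$
\max\{w_x,w_y,v\}\le w\le|G|\lesssim w,\qquad
|G-G_x|+|G-G_y|\lesssim v.
$$
We compare both $s(x)$ and $s(y)$ to the liftings defined by the single
function $G$. Write
$$
s(x)-GP_-\left(\frac{f_x}G\right)=
G_xP_-\left(\frac{f_x(G-G_x)}{G_xG}\right)+
(G_x-G)P_-\left(\frac{f_x}G\right).
$$
In the first term on the right, the argument of $P_-$ is
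$O(vw_x^{q-2})$ pointwise. So by~\eqref{eq:weighted} this term has
$L_1$ norm $O(\|v\|_q)$. The second term obeys the same bound, since
$\|f_x/G\|_{q'}\lesssim1$. The same argument applies with $y$ in place
of $x$. Finally, $(f_x-f_y-f_{x-y})/G\in H^1$ and
$|f_{x-y}/G|\lesssim v^q/w\le vw^{q-2}$, so another application
of~\eqref{eq:weighted} yields
$$
\left\|GP_-\left(\frac{f_x-f_y}G\right)\right\|_1=
\left\|GP_-\left(\frac{f_{x-y}}G\right)\right\|_1\lesssim\|v\|_q.
$$
Altogether $\|s(x)-s(y)\|_1\lesssim\|x-y\|^{1/q}$, which proves the
first assertion.

For the second assertion we reduce to linear liftings by averaging
derivatives, as in~\cite{Bou87,Beg99}. Let $s$ be any section on
$B_X$, with modulus of continuity $\omega$. We may assume that $s$ is
uniformly continuous, since otherwise $\omega$ is bounded away from
$0$. Fix $\delta\in(0,\frac12)$ and put $N=\lfloor1/\delta\rfloor$.
Let $E\subseteq X$ be the span of
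$Q(\bar\zeta),\ldots,Q(\bar\zeta^N)$. We regard $E$ as a real space of
dimension $2N$, with an auxiliary Euclidean norm $|\cdot|$, and we let
$\nu$ be the outer unit normal of $B=B_E$. Define a real linear map
$V:E\to L_1$ by the surface integral
$$
Ve=\frac1{\vol(B)}\int_{\partial B}\langle e,\nu(x)\rangle\,s(x)\,dx.
$$
By the divergence theorem, $QVe=e$. Suppose that $\|e\|=1$, and let
$\Pi$ be the orthogonal projection of $B$ onto $e^\perp$. The chord of
$B$ above $p\in\Pi$ has endpoints $x_p$ and $x_p+t(p)e$, and
$$
Ve=\frac{|e|}{\vol(B)}\int_\Pi\big(s(x_p+t(p)e)-s(x_p)\big)\,dp,\qquad
\vol(B)=|e|\int_\Pi t(p)\,dp.
$$
The function $t$ is concave and nonnegative, and $t(0)=2$. Comparison
with a cone gives $\int_\Pi t\ge\vol(\Pi)/N$. Cutting each chord into
pieces of length at most $\delta$, we obtain
$$
\|Ve\|_1\le\frac{|e|}{\vol(B)}\int_\Pi\left(\frac{t(p)}\delta+1\right)
\omega(\delta)\,dp\le\left(\frac1\delta+N\right)\omega(\delta)\le
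\frac{2\omega(\delta)}\delta.
$$
Now average $V$ over multiplications by unimodular scalars and over
rotations of $\T$. This does not increase its norm, and it produces a
complex linear lifting which commutes with rotations. Such a lifting
sends $Q(\bar\zeta^k)$ to $\bar\zeta^k$. If $K_N$ is the Fej\'er kernel
of degree $N$, it therefore sends $QK_N\in B$ to $P_-K_N$. By Hardy's
inequality $\|P_-K_N\|_1=\Omega(\log N)$, and hence
$\omega(\delta)=\Omega(\delta\log(1/\delta))$.
\end{proof}

\section{Discussion and open problems}

We close with some questions that our methods leave unanswered.

\begin{enumerate}

\item Does $L_1/H^1$ have a section whose modulus of continuity on the
ball is $O(\delta\log(1/\delta))$? The section constructed in
Theorem~\ref{thm:holder} depends on $\theta$, and so does its norm.

\item Does $S_1/T_1$ have a H\"older section? The approximate lifting
of Lemma~\ref{lem:half} is H\"older, but the exponent deteriorates
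under iteration. The proof in Section~\ref{sec:holder} avoids
iteration by taking a pointwise infimum of weights, for which we know
no noncommutative substitute.

\item We do not know whether the quotient map from $L_\infty$ onto
$L_\infty/H^\infty$ has a section which is uniformly continuous on the
unit ball. Such a section would solve the Nehari problem, up to a
constant factor, in a way that is stable in the supremum norm.

\item Like $L_1/H^1$, the transportation cost space of the plane is a
quotient of $L_1$ which does not embed into $L_1$~\cite{NS07}. We do
not know whether it satisfies~\eqref{eq:gap}. The proof of
Lemma~\ref{lem:overlap} does not apply to it, since it uses the fact
that $H^1$ is a module over $\A$, and we know of no comparable
structure on divergence free vector fields.

\end{enumerate}

\end{document}
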